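\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\La}{\mathcal L}
\newcommand{\Sp}{\mathcal S}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\bsp}{\beta_{\mathrm{sp}}}
\newcommand{\bdec}{\beta_{\mathrm{dec}}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\essinf}{ess\,inf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

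\title{Eigenvalues determine decay for almost every damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Decay theorems for semigroups assume a bound for the resolvent. We show that, for the damped wave equation with almost every damping, the position of the eigenvalues is enough. The setting is any closed manifold or bounded domain, and the damping may change sign. After an arbitrarily small random real perturbation of class $C^r$, all eigenvalues are almost surely simple, their spectral projections are polynomially bounded, and regular solutions are absolutely convergent sums of eigenmodes. For perturbations that preserve the sign and the zero set of the damping, the eigenvalues almost surely determine the optimal exponent of polynomial decay. The resulting formulas for the decay exponents also hold for generic smooth perturbations. Real analytic examples show that they do not hold for every damping.
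\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Setting}

Let $M$ be a closed connected smooth Riemannian manifold of dimension $d$, and let $\Omega\subseteq M$ be open and non-empty. This covers closed manifolds, compact manifolds with boundary, and bounded open subsets of $\R^d$ with arbitrary boundary. Let $\Delta$ be the Laplacian on $L^2(\Omega)$ with form domain $H^1_0(\Omega)$. Our subject is the equation
\begin{equation}\label{eq:wave}
\partial_t^2u=\Delta u-a\,\partial_tu,
\end{equation}
where the damping $a\in L^\infty(\Omega)$ is real and may take both signs.

Put $\Lambda:=(-\Delta)^{1/2}$. The pair $(\Lambda u,\partial_tu)$ evolves in the energy space $X:=\ran(\Lambda)\times L^2(\Omega)$ under the $C_0$-semigroup $T=T_a$ generated by
\[
A(f,v)=A_a(f,v):=(\Lambda v,-\Lambda f-av),\qquad D(A):=X\cap H^1_0(\Omega)^2.
\]
This is a contraction semigroup if $a\geq0$, and it may be unbounded otherwise. We measure the regularity of initial data on the scale $X_\tau:=D((\mu-A)^\tau)$, $\tau\geq0$, where $\mu\geq\|a\|_\infty+1$. Different choices of $\mu$ give equivalent norms.

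The spectrum of $A$ is a discrete set of eigenvalues, and the classical approach to stability is to locate them. Since $A$ is in general far from normal, it is not clear what this achieves. To make the question precise, write $\jp{\lambda}:=1+|\lambda|$ and consider, for $\beta\geq0$, the condition
\begin{equation}\label{eq:S}\tag{$S_\beta$}
\text{there is a $c>0$ such that }\Real\lambda\leq-c\jp{\lambda}^{-\beta}\text{ for all }\lambda\in\sigma(A).
\end{equation}
The eigenvalues provide the numbers
\[
s(A):=\sup_{\lambda\in\sigma(A)}\Real\lambda,\qquad \bsp(A):=\inf\{\beta\geq0\mid\text{\eqref{eq:S} holds}\},
\]
where $\inf\emptyset=\infty$. Their counterparts for regular solutions are
\begin{align*}
\omega_\infty(A)&:=\inf\{\omega\in\R\mid \|T(t)\|_{\La(X_\tau,X)}=O(e^{\omega t})\text{ for some }\tau\geq0\},\\
\bdec(A)&:=\inf\{\tau/\rho\mid\tau,\rho>0,\ \|T(t)\|_{\La(X_\tau,X)}=O(t^{-\rho})\}.
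\end{align*}
If $a\geq0$, then $1/\bdec(A)$ is the optimal decay exponent of classical solutions, that is, the supremum of all $\alpha\geq 0$ with $\|T(t)\|_{\La(X_1,X)}=O(t^{-\alpha})$; see \cite[Proposition 3.1]{BEPS}. Testing on eigenvectors gives
\begin{equation}\label{eq:trivial}
s(A)\leq\omega_\infty(A),\qquad\bsp(A)\leq\bdec(A).
\end{equation}
We prove that these inequalities are equalities almost surely and generically, in every geometry, although each of them can be strict.

\subsection{Previous work}

The general theory derives decay from an estimate
\begin{equation}\label{eq:resas}
\|R(\lambda,A)\|\lesssim\jp{\lambda}^\beta\qquad(\Real\lambda>0).
\end{equation}
Following B\'atkai, Engel, Pr\"uss and Schnaubelt \cite{BEPS}, Rozendaal and Veraar \cite{RV} showed that on a Hilbert space \eqref{eq:resas} gives the rate $t^{-\rho}$ on $X_\tau$ for $\tau=(\rho+1)\beta$. Deng, Rozendaal and Veraar \cite{DRV} obtained the endpoint result on Banach spaces of given Fourier type. Their article, which names \eqref{eq:wave} with sign-changing damping as a motivation, was the starting point for this one. For bounded semigroups on Hilbert spaces, $\tau=\rho\beta$ suffices by the theorem of Borichev and Tomilov \cite{BT}; see also \cite{BD,RSS}. The hypothesis \eqref{eq:resas} implies \eqref{eq:S}. For normal generators \eqref{eq:S} is enough for decay \cite{BEPS}, but for general generators it is not.

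For a damped string, the eigenvalues determine the decay rate because the root vectors form a Riesz basis \cite{CZ}. In higher dimensions, Renardy \cite{Ren94} found a hyperbolic equation whose growth bound exceeds its spectral bound, and Lebeau \cite{Leb} found a damping $a\geq0$ with a spectral gap but no uniform decay on $X$. Expansions in finitely many modes, and exponential decay of regular solutions, are known under dynamical hypotheses \cite{Hit,Sch,Jin}. On Zoll manifolds, Hitrik \cite{Hit} obtained a full expansion in clusters of eigenvalues. We know of no earlier result that reverses \eqref{eq:trivial}, or gives an expansion in individual eigenmodes, for typical dampings in an arbitrary geometry.

The idea that perturbation tames non-normality has several sources. Renardy \cite{Ren96} proved that, on a Hilbert space, the spectrum of $A+B$ determines the growth bound for a generic bounded operator $B$. Such a perturbation does not preserve the form of \eqref{eq:wave}. For matrices, work on a conjecture of Davies \cite{Dav} has shown that independent noise in all entries gives polynomially bounded spectral projections \cite{BKMS,BGKS,JSS}, and Colbrook \cite{Col} recently gave a deterministic construction. Sj\"ostrand \cite{Sjo} and Bordeaux Montrieux and Sj\"ostrand \cite{BMS} proved Weyl laws for non-self-adjoint operators with complex random potentials. Our random series is a real, bounded variant of theirs.

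\subsection{Main results}

Let $(e_k)_{k\in\N}$ be a real orthonormal basis of $L^2(M)$ with $(1-\Delta_M)e_k=\nu_k^2e_k$ and $1=\nu_1\leq\nu_2\leq\dots$. Equip $\Theta:=[-1,1]^\N$ with the product of the uniform distributions. Fix $r\in\N_0$ and set
\begin{equation}\label{eq:random}
b_\theta:=\sum_{k=1}^\infty\theta_k\nu_k^{-r-d-1}e_k\quad(\theta\in\Theta),\qquad K:=r+5d+8.
\end{equation}
Since $\nu_k\eqsim k^{1/d}$, the series converges in $H^{r+d/2+1/4}(M)$, and hence in $C^r(M)$, uniformly in $\theta$. We write $\Pi_\lambda$ for the Riesz projection of an eigenvalue $\lambda$, and call $\lambda$ \emph{simple} if $\Pi_\lambda$ has rank one.

\begin{theorem}\label{thm:main}
Let $a_0\in L^\infty(\Omega;\R)$ and $\eps\in(0,1]$. For almost every $\theta\in\Theta$, the following statements hold for the damping $a=a_0+\eps b_\theta$.
\begin{enumerate}[(i)]
\item All eigenvalues of $A$ are simple, and $\sum_{\lambda\in\sigma(A)}\jp{\lambda}^{-K}\|\Pi_\lambda\|<\infty$.
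\item For $x\in X_K$ and $t\geq0$ one has $T(t)x=\sum_{\lambda\in\sigma(A)}e^{\lambda t}\Pi_\lambda x$, with absolute convergence in $X$.
\item For each $\tau\geq K$,
\[
\sup_{\lambda\in\sigma(A)}\frac{e^{t\Real\lambda}}{\jp{\lambda}^{\tau}}\lesssim\|T(t)\|_{\La(X_\tau,X)}\lesssim\sup_{\lambda\in\sigma(A)}\frac{e^{t\Real\lambda}}{\jp{\lambda}^{\tau-K}}\qquad(t\geq0).
\]
\item $\|R(z,A)\|\lesssim\jp{z}^K/\dist(z,\sigma(A))$ for all $z\in\C\setminus\sigma(A)$.
\end{enumerate}
In particular, $\|T(t)\|_{\La(X_K,X)}\lesssim e^{s(A)t}$ and $\omega_\infty(A)=s(A)$.
\end{theorem}

The implicit constants depend on $\theta$, whereas the loss $K$ depends only on $r$ and $d$. We do not claim that its value is optimal. Since $a_0$ is arbitrary, the conclusions hold for a prevalent set of dampings in $C^r(M;\R)$, in the sense of \cite{HSY}.

Polynomial decay is sensitive to where and how the damping vanishes, and an additive perturbation destroys this structure. In the next theorem $a/a_0\in[\frac12,\frac32]$ wherever $a_0\neq0$, so the sign, the zero set and the order of vanishing are all preserved.

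\begin{theorem}\label{thm:poly}
Let $a_0\in L^\infty(\Omega;\R)$, and let $\eps\in(0,1]$ satisfy $\eps\sup_\theta\|b_\theta\|_\infty\leq\frac12$. For almost every $\theta\in\Theta$, the damping $a=a_0+\eps|a_0|b_\theta$ satisfies
\[
\bdec(A)=\bsp(A).
\]
More precisely, for every $\beta\geq0$ for which \eqref{eq:S} holds, statements (i)--(iv) of Theorem \ref{thm:main} hold with $K$ replaced by $K_\beta:=\lceil(1+\beta)K\rceil$, and for each $\rho\geq0$,
\begin{equation}\label{eq:poly}
\|T(t)\|_{\La(X_\tau,X)}\lesssim t^{-\rho}\quad(t\geq1),\qquad\tau=\rho\beta+K_\beta.
\end{equation}
If, in addition, $a_0\geq0$ and $\beta>0$, then
\begin{equation}\label{eq:polylog}
\|T(t)A^{-1}\|\lesssim\Big(\frac{\log t}{t}\Big)^{1/\beta}\qquad(t\geq2).
\end{equation}
\end{theorem}

Thus, when \eqref{eq:resas} is replaced by the eigenvalue condition \eqref{eq:S}, the Hilbert space conclusion of \cite{RV,DRV} survives with an additional loss of regularity that does not depend on $\rho$. The conclusion of \cite{BT} survives up to a logarithm.

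The perturbations above have finite smoothness. For smooth ones we prove a result in the sense of Baire category.

\begin{theorem}\label{thm:generic}
For each $a_0\in L^\infty(\Omega;\R)$, there is a residual set of $b\in C^\infty(M;\R)$ such that $\omega_\infty(A)=s(A)$ for $a=a_0+b$, and $\bdec(A)=\bsp(A)$ for $a=a_0+|a_0|b$.
\end{theorem}

This follows from Theorem \ref{thm:robust}, which has no exceptional set: it bounds the semigroup of any given damping in terms of the eigenvalues of nearby real dampings.

Finally, the exceptional sets in Theorems \ref{thm:main}--\ref{thm:generic} cannot be removed.

\begin{theorem}\label{thm:example}
On $M=\Omega=\T\times S^3$ there are a real analytic metric and real analytic dampings $a_1,a_2$ with $s(A_{a_1})<0$ and $s(A_{a_2})<0$ such that:
\begin{enumerate}[(i)]
\item $\omega_\infty(A_{a_1})>0$, and $\limsup_{t\to\infty}t^{-1}\log\|T_{a_1}(t)x\|>0$ for some smooth $x$;
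\item $a_2\geq0$, and $\|T_{a_2}(t)A_{a_2}^{-1}\|$ is not $O(t^{-\alpha})$ for any $\alpha>3$.
\end{enumerate}
\end{theorem}

\subsection{The strategy of the proof}

We bound $\|\Pi_\lambda\|$ by the speed at which $\lambda$ moves when the damping is varied.

The first step is that eigenvalues cannot move fast on average. Along a real segment of bounded perturbations, the total length of their paths in a large disc is polynomial in the radius. To see this, we detect the times at which an eigenvalue crosses a circle as zeros of the determinant of a tensor product of two resolvents, and we count these zeros by Jensen's formula. Measuring a real analytic set by counting complex zeros is familiar from nodal geometry \cite{DF}. A related link, between eigenvalue derivatives and zeros of a discriminant, is used for matrices in \cite{Col}.

The second step is that a large projection forces a large speed. The generator is complex symmetric, a property that is also central in \cite{Sjo,BMS}. Hence the derivative of $\lambda$ in the direction $b$ has size comparable to $\|\Pi_\lambda\|\,|\int b\phi^2|$, where $\phi$ is the normalized eigenfunction. The function $\phi^2$ has norm one in $L^1$ and oscillates at frequency $O(\jp{\lambda})$, so the integrals $\int e_k\phi^2$ cannot all be very small. The same computation excludes multiple eigenvalues, in the spirit of \cite{Uhl}. Neither step requires a lower bound on eigenvalue gaps or any information about geodesics.

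\subsection{Organization}

Section \ref{sec:prelim} contains background material. The motion of eigenvalues is studied, for abstract generators, in Section \ref{sec:motion}. Theorems \ref{thm:main} and \ref{thm:poly} are proved in Section \ref{sec:as}, Theorem \ref{thm:generic} in Section \ref{sec:generic}, and Theorem \ref{thm:example} in Section \ref{sec:example}.

\subsection{Notation and terminology}

We write $\N_0:=\N\cup\{0\}$, $\T:=\R/2\pi\mathbb Z$ and $R(z,A):=(z-A)^{-1}$. Inner products are linear in the first variable, $\Sp_p$ is the Schatten class, and $\E$ is the expectation on $\Theta$. Functions on $\Omega$ are extended by zero to $M$. The symbols $\lesssim$, $\gtrsim$ and $\eqsim$ hide positive constants.

\section{Preliminaries}\label{sec:prelim}

\subsection{Perturbations of skew-adjoint operators}\label{subsec:pert}

Let $A_0$ be a skew-adjoint operator on a Hilbert space $X$, with $R(1,A_0)\in\Sp_p$ for an integer $p\geq2$. If $B\in\La(X)$ and $\|B\|\leq L$, then $\sigma(A_0+B)\subseteq\{|\Real\lambda|\leq L\}$, and a Neumann series gives
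\begin{equation}\label{eq:schatten}
\|R(\mu,A_0+B)\|_{\Sp_p}\leq(L+1)\|R(\mu,A_0)\|_{\Sp_p}\qquad(\Real\mu\geq L+1).
\end{equation}
We use the following classical facts.

\begin{enumerate}[(P1)]
\item The eigenvalues $h_j$ of $H\in\Sp_p$, repeated according to algebraic multiplicity, satisfy $\sum_j|h_j|^p\leq\|H\|_{\Sp_p}^p$. The regularized determinant
\[
{\det}_p(1-H)=\prod_jE_p(h_j),\qquad E_p(u):=(1-u)\exp\Big(\sum_{n=1}^{p-1}\frac{u^n}{n}\Big),
\]
is holomorphic on $\Sp_p$, and $|{\det}_p(1-H)|\leq\exp(C_p\|H\|_{\Sp_p}^p)$. See \cite[Chapters 1 and 9]{Sim}.
\item The root vectors of $A_0+B$ span a dense subspace of $X$. This is Keldysh's theorem \cite[Theorem V.10.1]{GK}.
\item Suppose that the boundary of a disc avoids $\sigma(A_0+B)$. Then the associated Riesz projection is holomorphic in a neighbourhood of $B$, and the corresponding part of the operator is holomorphically similar to a holomorphic matrix function. See \cite[Sections II.1 and VII.1]{Kato}.
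\end{enumerate}

By (P3), the set $\{B\in\La(X)\mid\sigma(A_0+B)\subseteq\Sigma\}$ is closed whenever $\Sigma\subseteq\C$ is closed. Also, a simple eigenvalue $\lambda$ persists under small perturbations, and its derivative in the direction $V\in\La(X)$ is $\tr(V\Pi_\lambda)$. If $x$ is an eigenvector for $\lambda$, and $y$ is an eigenvector of the adjoint for $\overline\lambda$, then $\jp{x,y}\neq0$ and
\begin{equation}\label{eq:rankone}
\tr(V\Pi_\lambda)=\frac{\jp{Vx,y}}{\jp{x,y}},\qquad\|\Pi_\lambda\|=\frac{\|x\|\,\|y\|}{|\jp{x,y}|}.
\end{equation}
The set of simple eigenvalues of an operator $A$ is denoted by $\sigma_1(A)$.

\subsection{The damped wave generator}

The operator $\Lambda$ has compact resolvent, so it has closed range and is bounded below on that range. By the min-max principle, its $k$-th eigenvalue is at least $(\nu_k^2-1)^{1/2}$. Hence the undamped generator $A_0$ is skew-adjoint on the energy space, with $R(1,A_0)\in\Sp_{d+1}$, and Section \ref{subsec:pert} applies with $p=d+1$.

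Define an antilinear isometry of $X$ by $J(f,v):=(-\overline f,\overline v)$. A direct computation gives $A^*=JAJ$. Thus $Ax=\lambda x$ implies $A^*Jx=\overline\lambda Jx$.

\begin{lemma}\label{lem:eigen}
Let $a$ be real with $\|a\|_\infty\leq L$, and let $x=(f,\phi)$ be an eigenvector of $A$ with eigenvalue $\lambda$. Then $\phi\neq0$ and $\Delta\phi=\lambda(\lambda+a)\phi$. If $\|\phi\|_2=1$, then
\begin{equation}\label{eq:eigen}
\|\nabla\phi\|_2\lesssim\jp{\lambda},\qquad1\leq\|x\|\lesssim1,\qquad\|x\|^2\Real\lambda=-\int_\Omega a|\phi|^2,
\end{equation}
with constants depending only on $M$, $\Omega$ and $L$. If $\lambda$ is not simple, then it has an eigenvector $x$ with $\jp{x,Jx}=0$.
\end{lemma}

\begin{proof}
The eigenvalue equation reads $\Lambda\phi=\lambda f$ and $\Lambda f=-(\lambda+a)\phi$. If $\phi=0$, then $f\in\ran(\Lambda)\cap\ker(\Lambda)=\{0\}$. Eliminating $f$ gives the equation for $\phi$, and therefore $\|\nabla\phi\|_2^2\leq|\lambda|(|\lambda|+L)$. For $|\lambda|\geq1$ we have $\|f\|_2=\|\nabla\phi\|_2/|\lambda|\lesssim1$, while for $|\lambda|\leq1$ we have $\|f\|_2\lesssim\|\Lambda f\|_2\leq1+L$. The identity in \eqref{eq:eigen} comes from computing $\Real\jp{Ax,x}$.

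The map $x\mapsto\jp{x,Jx}$ is a complex quadratic form, so it has a non-trivial zero on every subspace of dimension at least two. If $\lambda$ is not simple and has a one-dimensional eigenspace, then its eigenvector has the form $x=(A-\lambda)x'$, and $\jp{x,Jx}=\jp{x',(A^*-\overline\lambda)Jx}=0$.
\end{proof}

\subsection{The two-constants theorem}

Part (b) of the following lemma is a version of the semiclassical maximum principle of \cite{TZ}.

\begin{lemma}\label{lem:two}
Let $g$ be a Banach space valued function that is holomorphic near the closed unit disc, and let $\ell\geq4$.
\begin{enumerate}[(a)]
\item If $\|g\|\leq H$ on a diameter and $\|g\|\leq He^\ell$ on the disc, then $\|g(z)\|\leq He^{2\ell|z|}$ for $|z|<1$, and $\|g'(0)\|\leq e^2\ell H$.
\item If $\|g\|\leq e^\ell$ on the disc and $\|g(z)\|\leq1/\Real z$ on its open right half, then $\|g(0)\|\leq e^4\ell$.
\end{enumerate}
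\end{lemma}

\begin{proof}
In (a) we may assume that the diameter is real. The harmonic measure of the circular arc in the upper half-disc is $\frac2\pi\arg\frac{1+z}{1-z}\leq\frac4\pi\arctan|z|\leq2|z|$, and the lower half-disc is treated symmetrically. Since $\log\|g\|$ is subharmonic, the first bound follows. Cauchy's estimate on $|z|=1/\ell$ gives the second. For (b), apply (a) with $H=\ell$ to $z\mapsto g(1/\ell+z/2)$ and the imaginary diameter, and take $z=-2/\ell$.
\end{proof}

\section{The motion of eigenvalues}\label{sec:motion}

In this section $X$, $A_0$ and $p$ are as in Section \ref{subsec:pert}. We begin with the estimate for the length of the eigenvalue paths.

\begin{proposition}\label{prop:length}
Let $B,V\in\La(X)$ satisfy $\|B\|+3\|V\|\leq L$, and put $A(z):=A_0+B+zV$. Then
\[
\int_{-1}^1\sum_{\lambda\in\sigma_1(A(z))}\jp{\lambda}^{-3p-3}|\tr(V\Pi_\lambda)|\ud z\leq C,
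\]
where $C$ depends only on $A_0$, $p$ and $L$.
\end{proposition}

\begin{proof}
All constants below depend only on $A_0$, $p$ and $L$. Fix one of the three points $\mu\in\{L+1,L+2,L+1+i\}$. For $|z|<3$ and $\zeta\in\C$ put
\[
H(z):=R(\mu,A(z))\otimes R(\mu,A(\overline z))^*,\qquad\Phi(z,\zeta):={\det}_p(1-\zeta H(z)),
\]
where $H(z)$ acts on the Hilbert space tensor product $X\otimes X$. Both factors of $H(z)$ are holomorphic in $z$ with values in $\Sp_p$, and Schatten norms are multiplicative under tensor products. By \eqref{eq:schatten} and (P1), $\|H(z)\|_{\Sp_p}\lesssim1$, the function $\Phi$ is holomorphic, and
\begin{equation}\label{eq:upper}
\log|\Phi(z,\zeta)|\leq C|\zeta|^p.
\end{equation}
If $z$ is real and $\lambda\in\sigma(A(z))$, then the two factors of $H(z)$ have the eigenvalues $(\mu-\lambda)^{-1}$ and $\overline{(\mu-\lambda)^{-1}}$, respectively. Hence
\begin{equation}\label{eq:cross}
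\Phi(z,|\mu-\lambda|^2)=0\qquad(z\in[-1,1],\ \lambda\in\sigma(A(z))).
\end{equation}

\emph{Step 1: counting zeros on average.} We claim that
\begin{equation}\label{eq:factor}
\int_0^1\big|\log|E_p(uv)|\big|\ud v\lesssim|u|^p\qquad(u\in\C).
\end{equation}
For $|u|\leq\frac12$ the integrand is at most $\sum_{n\geq p}|u|^n/n\leq2|u|^p$. For $|u|>\frac12$, the polynomial in the definition of $E_p$ and the positive part of $\log|1-uv|$ are $O(|u|^p)$. Since $|1-uv|\geq|1-|u|v|$, the integral of the negative part is at most $|u|^{-1}\int_0^2|\log|1-v||\ud v\leq4$. This proves \eqref{eq:factor}.

Apply \eqref{eq:factor} with $u=Sh_j$, where the $h_j$ are the eigenvalues of $H(0)$, and sum over $j$. By (P1),
\[
\int_0^S\big|\log|\Phi(0,\zeta)|\big|\ud\zeta\lesssim S^{p+1}\qquad(S>0).
\]
In particular, $\Phi(0,\zeta)\neq0$ for almost every $\zeta>0$. For such $\zeta$, Jensen's formula on $|z|\leq2$ and \eqref{eq:upper} show that $\Phi(\cdot,\zeta)$ has at most
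\[
n(\zeta):=\frac{C\zeta^p+\big|\log|\Phi(0,\zeta)|\big|}{\log2}
\]
zeros in $|z|\leq1$. Moreover,
\begin{equation}\label{eq:count}
\int_0^Sn(\zeta)\ud\zeta\lesssim S^{p+1}\qquad(S>0).
\end{equation}

\emph{Step 2: from crossings to length.} Let
\[
\Gamma:=\{(z,\lambda)\mid z\in(-1,1),\ \lambda\in\sigma_1(A(z))\}.
\]
By (P3), $\Gamma$ is locally the graph of a real analytic function $\lambda(z)$ with $\lambda'=\tr(V\Pi_\lambda)$. So it is a countable disjoint union of Borel subsets of such graphs. Let $N(\zeta)$ be the number of points of $\Gamma$ with $|\mu-\lambda|^2=\zeta$. This number vanishes for $\zeta<1$. For fixed $z$, at most $C\zeta^{p/2}$ eigenvalues satisfy $|\mu-\lambda|^2=\zeta$, by (P1) and \eqref{eq:schatten}. Hence \eqref{eq:cross} gives $N(\zeta)\lesssim\zeta^{p/2}n(\zeta)$ almost everywhere.

We apply the one-dimensional area formula to $z\mapsto|\mu-\lambda(z)|^2$ on each piece of $\Gamma$ and sum, to obtain
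\begin{align*}
\int_{-1}^1\sum_{\lambda\in\sigma_1(A(z))}\frac{\big|\partial_z|\mu-\lambda|^2\big|}{|\mu-\lambda|^{3p+3}}\ud z
&=\int_1^\infty\zeta^{-(3p+3)/2}N(\zeta)\ud\zeta\\
&\lesssim\int_1^\infty\zeta^{-p-3/2}n(\zeta)\ud\zeta\lesssim1.
\end{align*}
The last step uses \eqref{eq:count} on dyadic intervals.

Finally, $\partial_z|\mu-\lambda|^2=2\Real(\lambda'\,\overline{(\lambda-\mu)})$. Subtracting the value for $\mu=L+1$ from the values for $\mu=L+2$ and $\mu=L+1+i$ gives $-2\Real\lambda'$ and $-2\Imag\lambda'$. Since $|\mu-\lambda|\lesssim\jp{\lambda}$, the estimates for the three choices of $\mu$ prove the proposition.
\end{proof}

The next lemma will be used to exclude multiple eigenvalues.

\begin{lemma}\label{lem:orth}
Let $B,V\in\La(X)$ and $A(z):=A_0+B+zV$. For all but countably many $z\in\C$, the following holds: if $A(z)x=\lambda x$, $A(z)^*y=\overline\lambda y$ and $\jp{x,y}=0$, then $\jp{Vx,y}=0$.
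\end{lemma}

\begin{proof}
By (P3), we can cover $\C^2$ by countably many products of discs $D\times D'$ with the following property. There are holomorphic maps $U:D\to\La(\C^n,X)$ and $G:D\to\C^{n\times n}$, for some $n\in\N_0$, such that $U(z)$ is an isomorphism onto the spectral subspace of $A(z)$ for $D'$, and $A(z)U(z)=U(z)G(z)$.

Outside a discrete subset of $D$, the distinct eigenvalues of $G(z)$ are locally given by holomorphic functions \cite[Section II.1.1]{Kato}. Cover the complement of this subset by countably many discs on which these functions are defined. For each such function $\lambda(\cdot)$, the rank of $\lambda(z)-G(z)$ is constant outside a further discrete set. We discard all these discrete sets, whose union is countable.

Let $z_0$ be a remaining point, and let $x\neq0$, $y$ and $\lambda$ be as in the statement for $z=z_0$. The kernel of a holomorphic matrix function of constant rank has a local holomorphic basis. Hence there are holomorphic $\lambda(z)$ and $x(z)$ near $z_0$ with $\lambda(z_0)=\lambda$, $x(z_0)=x$ and $A(z)x(z)=\lambda(z)x(z)$. Pairing this equation with $y$ gives
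\[
(z-z_0)\jp{Vx(z),y}=(\lambda(z)-\lambda)\jp{x(z),y}.
\]
Dividing by $z-z_0$ and letting $z\to z_0$, we find $\jp{Vx,y}=\lambda'(z_0)\jp{x,y}=0$.
\end{proof}

We now pass from one parameter to infinitely many.

\begin{theorem}\label{thm:abstract}
Let $B,V_1,V_2,\ldots\in\La(X)$. Suppose that $B_\theta:=B+\sum_k\theta_kV_k$ converges in norm, uniformly in $\theta\in\Theta$, and that $\|B_\theta\|\leq L$ for all $\theta$. Put $A(\theta):=A_0+B_\theta$.
\begin{enumerate}[(a)]
\item There is a constant $C$, depending only on $A_0$, $p$ and $L$, such that
\[
\E\sum_{\lambda\in\sigma_1(A(\theta))}\jp{\lambda}^{-3p-3}|\tr(V_k\Pi_\lambda)|\leq C\qquad(k\in\N).
\]
\item For almost every $\theta$, the relations $A(\theta)x=\lambda x$, $A(\theta)^*y=\overline\lambda y$ and $\jp{x,y}=0$ imply that $\jp{V_kx,y}=0$ for all $k\in\N$.
\end{enumerate}
\end{theorem}

\begin{proof}
The map $\theta\mapsto B_\theta$ is continuous, and $\|V_k\|\leq L$ for each $k$. By (P3), the sum in (a) is a lower semicontinuous function of $\theta$. Integrate it first in $\theta_k$, and apply Proposition \ref{prop:length} with $4L$ in place of $L$.

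For (b), let $F_{k,n}$ be the set of $\theta$ for which the three relations hold with some $|\lambda|\leq n$ and some unit vectors $x,y$ satisfying $|\jp{V_kx,y}|\geq1/n$. Such vectors are bounded in $D(A_0)=D(A_0^*)$, which embeds compactly in $X$. Passing to subsequences therefore shows that $F_{k,n}$ is closed. By Lemma \ref{lem:orth}, its sections in the variable $\theta_k$ are countable. So $F_{k,n}$ is a null set, and (b) holds outside $\bigcup_{k,n}F_{k,n}$.
\end{proof}

\section{Stability for almost every damping}\label{sec:as}

To apply Theorem \ref{thm:abstract}, we need to know that the square of an eigenfunction is detected by the functions $e_k$, even after multiplication by a rough weight.

\begin{lemma}\label{lem:square}
Let $q>0$. Let $w:M\to[0,1]$ be measurable, and let $\phi\in H^1(M)$ satisfy $\|\phi\|_2=1$ and $\|\nabla\phi\|_2\leq N$, where $N\geq1$. Then, with $m:=\int_Mw|\phi|^2$,
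\[
\sum_{k=1}^\infty\nu_k^{-q}\Big|\int_Mwe_k\phi^2\Big|\geq c\,m^{q+1}N^{-q},
\]
where $c>0$ depends only on $M$ and $q$.
\end{lemma}

\begin{proof}
We may assume that $m>0$. Choose a measurable $h$ with $|h|=1$ and $h\phi^2=|\phi|^2$. For $y,y'\in M$,
\begin{align*}
\big|\phi(y)^2h(y')-|\phi(y)|^2\big|&\leq|\phi(y)^2-\phi(y')^2|+\big||\phi(y')|^2-|\phi(y)|^2\big|\\
&\leq2|\phi(y)-\phi(y')|\,|\phi(y)+\phi(y')|.
\end{align*}
The heat kernel $p_t$ of $M$ is positive and symmetric, with integral one in each variable. Hence $\iint p_t(y,y')|\phi(y)+\phi(y')|^2\leq4$, and
\[
\iint p_t(y,y')|\phi(y)-\phi(y')|^2=2\jp{(1-e^{t\Delta_M})\phi,\phi}\leq2tN^2.
\]
The Cauchy--Schwarz inequality now gives
\[
\Big|\int_Mw\phi^2e^{t\Delta_M}h-m\Big|\leq4N\sqrt{2t}.
\]
Take $t:=m^2/(128N^2)\leq1$, so that the right-hand side equals $m/2$. The expansion of $e^{t\Delta_M}h$ in the basis $(e_k)$ converges uniformly, and its coefficients satisfy
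\[
e^{t(1-\nu_k^2)}|\jp{h,e_k}|\lesssim e^{-t\nu_k^2}\lesssim t^{-q/2}\nu_k^{-q}.
\]
Thus $m/2\lesssim t^{-q/2}\sum_k\nu_k^{-q}|\int_Mwe_k\phi^2|$, which is the assertion.
\end{proof}

We treat additive and multiplicative perturbations together. Call $(a_0,w)$ an \emph{admissible pair} if $a_0,w\in L^\infty(\Omega;\R)$, $w\geq0$, and $|a_0|\leq C_0w$ for some $C_0$. The examples we need are $w=1$ and $w=|a_0|$. Put
\[
m(\lambda):=\max\{\essinf_\Omega w,\,|\Real\lambda|\}\qquad(\lambda\in\C).
\]

\begin{theorem}\label{thm:proj}
Let $(a_0,w)$ be admissible, let $\eps\in[-1,1]\setminus\{0\}$, and put $a:=a_0+\eps wb_\theta$. Almost surely, every eigenvalue $\lambda$ of $A_a$ with $m(\lambda)>0$ is simple. Moreover, there is a constant $C$, independent of $\eps$, such that
\begin{equation}\label{eq:proj}
\E\sum_{\lambda\in\sigma_1(A_a)}m(\lambda)^K\jp{\lambda}^{-K}\|\Pi_\lambda\|\leq\frac{C}{|\eps|}.
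\end{equation}
\end{theorem}

\begin{proof}
We may assume that $w\neq0$. Theorem \ref{thm:abstract} applies with $p=d+1$,
\[
B(f,v):=(0,-a_0v),\qquad V_k(f,v):=(0,-\eps\nu_k^{-r-d-1}we_kv),
\]
and a bound $L$ that is independent of $\eps$. The constants below do not depend on $\eps$, $\theta$ or $\lambda$.

Let $x=(f,\phi)$ be an eigenvector of $A_a$ with eigenvalue $\lambda$ and $\|\phi\|_2=1$. Then
\[
\jp{V_kx,Jx}=-\eps\nu_k^{-r-d-1}\int_\Omega we_k\phi^2.
\]
Since $|a|\lesssim w$, \eqref{eq:eigen} gives $m(\lambda)\lesssim\int_\Omega w|\phi|^2\lesssim1$. Apply Lemma \ref{lem:square} to $w/\|w\|_\infty$, with $q:=r+2d+2$ and $N\eqsim\jp{\lambda}$. As $q+1\leq K$, we obtain
\begin{equation}\label{eq:detect}
\sum_{k=1}^\infty\nu_k^{-d-1}|\jp{V_kx,Jx}|\gtrsim|\eps|\,m(\lambda)^K\jp{\lambda}^{-q}.
\end{equation}

Suppose that $\theta$ satisfies the conclusion of Theorem \ref{thm:abstract}(b) and that $\lambda$ is not simple. By Lemma \ref{lem:eigen}, we can choose $x$ with $\jp{x,Jx}=0$. The left-hand side of \eqref{eq:detect} then vanishes, so $m(\lambda)=0$. This proves the first assertion.

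If $\lambda$ is simple, divide \eqref{eq:detect} by $|\jp{x,Jx}|$, and use \eqref{eq:rankone} with $y=Jx$ together with $\|x\|\lesssim1$. Since $K=q+3p+3$, this yields
\[
|\eps|\,m(\lambda)^K\jp{\lambda}^{-K}\|\Pi_\lambda\|\lesssim\sum_{k=1}^\infty\nu_k^{-d-1}\jp{\lambda}^{-3p-3}|\tr(V_k\Pi_\lambda)|.
\]
The sum in \eqref{eq:proj} is lower semicontinuous in $\theta$, hence measurable. Now sum over $\lambda$, take expectations, and use Theorem \ref{thm:abstract}(a) and $\sum_k\nu_k^{-d-1}<\infty$.
\end{proof}

The passage from projections to the semigroup is deterministic.

\begin{proposition}\label{prop:expand}
Let $a\in L^\infty(\Omega;\R)$, $\mu\geq\|a\|_\infty+1$ and $n\in\N$. Suppose that all eigenvalues of $A$ are simple and that $Z:=\sum_\lambda\jp{\lambda}^{-n}\|\Pi_\lambda\|<\infty$. Then statements (i)--(iv) of Theorem \ref{thm:main} hold with $K$ replaced by $n$. For $\tau\geq n$ and $t\geq0$,
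\begin{equation}\label{eq:expand}
\|T(t)(\mu-A)^{-\tau}\|\leq(\mu+2)^\tau Z\sup_{\lambda\in\sigma(A)}\jp{\lambda}^{n-\tau}e^{t\Real\lambda}.
\end{equation}
\end{proposition}

\begin{proof}
For $\lambda\in\sigma(A)$ we have $|\mu-\lambda|\geq1$, and hence $\jp{\lambda}\leq(\mu+2)|\mu-\lambda|$. So, for $z\notin\sigma(A)$, the series in
\[
T(t)(\mu-A)^{-\tau}=\sum_\lambda\frac{e^{\lambda t}\,\Pi_\lambda}{(\mu-\lambda)^\tau},\qquad
R(z,A)R(\mu,A)^n=\sum_\lambda\frac{\Pi_\lambda}{(z-\lambda)(\mu-\lambda)^n}
\]
converge absolutely in $\La(X)$. Both identities hold on eigenvectors, and these span a dense subspace by (P2). Therefore they hold on $X$.

The first identity gives (ii) and \eqref{eq:expand}. The lower bound in (iii) follows by testing on eigenvectors. For (iv), insert the second identity in
\begin{equation}\label{eq:residentity}
R(z,A)=\sum_{j=0}^{n-1}(\mu-z)^jR(\mu,A)^{j+1}+(\mu-z)^nR(z,A)R(\mu,A)^n,
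\end{equation}
and note that $\dist(z,\sigma(A))\lesssim\jp{z}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $w=1$ we have $m(\lambda)\geq1$. Hence Theorem \ref{thm:proj} gives (i) almost surely, and Proposition \ref{prop:expand} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
Take $w=|a_0|$, and fix a $\theta$ for which the first assertion of Theorem \ref{thm:proj} holds and the sum in \eqref{eq:proj} is finite. Suppose that \eqref{eq:S} holds. Then $m(\lambda)\geq c\jp{\lambda}^{-\beta}$ on $\sigma(A)$, so Proposition \ref{prop:expand} applies with $n=K_\beta$. Together with
\begin{equation}\label{eq:calculus}
\jp{\lambda}^{-\rho\beta}\exp(-ct\jp{\lambda}^{-\beta})\leq(ct)^{-\rho}\sup_{u>0}u^\rho e^{-u},
\end{equation}
this proves \eqref{eq:poly}. Letting $\rho\to\infty$ gives $\bdec(A)\leq\beta$. By \eqref{eq:trivial} it follows that $\bdec(A)=\bsp(A)$, also when $\bsp(A)=\infty$.

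Now let $a_0\geq0$ and $\beta>0$. Then $a\geq0$, so $\|R(z,A)\|\leq1/\Real z$ for $\Real z>0$. By \eqref{eq:S}, there is a $c'\in(0,1]$ such that $\dist(i\xi,\sigma(A))\geq2\eta$ for all $\xi\in\R$, where $\eta:=c'\jp{\xi}^{-\beta}$. By (iv), the function $g(z):=\eta R(i\xi+\eta z,A)$ is $O(\jp{\xi}^{K_\beta})$ on the closed unit disc. Lemma \ref{lem:two}(b) gives
\[
\|R(i\xi,A)\|\lesssim\jp{\xi}^\beta\log(2+|\xi|)\qquad(\xi\in\R).
\]
We conclude with \cite[Theorem 3.2]{RSS}. It states that a bounded semigroup on a Hilbert space with $\sigma(A)\cap i\R=\emptyset$ and $\|R(i\xi,A)\|\leq F(|\xi|)$ satisfies $\|T(t)A^{-1}\|=O(1/F^{-1}(t))$, provided that $F$ is continuous, non-decreasing and of positive increase. The last condition means that $F(uv)/F(v)\gtrsim u^\alpha$ for some $\alpha>0$, all $u\geq1$ and all large $v$. It holds for $F(v)=C(1+v)^\beta\log(2+v)$, and $F^{-1}(t)\eqsim(t/\log t)^{1/\beta}$ for large $t$. This proves \eqref{eq:polylog}.
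\end{proof}

\section{Stability for generic smooth damping}\label{sec:generic}

The dependence on $\eps$ in \eqref{eq:proj} is mild enough to return to the unperturbed equation. This gives a decay criterion that involves only eigenvalues and applies to every damping.

\begin{theorem}\label{thm:robust}
Let $(a_0,w)$ be admissible, and let $r\in\N_0$, $\delta>0$ and $\beta\geq0$. Let $\Sigma\subseteq\C$ be a closed set on which $m(\lambda)\gtrsim\jp{\lambda}^{-\beta}$. Suppose that
\[
\sigma(A_{a_0+wb})\subseteq\Sigma\quad\text{for all }b\in C^\infty(M;\R)\text{ with }\|b\|_{C^r}\leq\delta.
\]
Then, for each $\tau\geq K_\beta=\lceil(1+\beta)(r+5d+8)\rceil$,
\[
\|T_{a_0}(t)\|_{\La(X_\tau,X)}\lesssim(1+t)\sup_{\lambda\in\Sigma}\jp{\lambda}^{K_\beta-\tau}e^{t\Real\lambda}\qquad(t\geq0).
\]
\end{theorem}

\begin{proof}
Denote the supremum by $h(t)$; we may assume that it is finite. Choose $\eps\in(0,1]$ with $\eps\|b_\theta\|_{C^r}\leq\delta$ for all $\theta$. For complex $|z|\leq2$ put $a(z,\theta):=a_0+z\eps wb_\theta$, and fix $\mu\geq1+\sup_{z,\theta}\|a(z,\theta)\|_\infty$. The definitions of $A_a$ and $T_a$ make sense for complex $a$, and $\|T_a(t)\|\leq e^{t\|a\|_\infty}$. For fixed $t\geq0$ put
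\[
U(z,\theta):=T_{a(z,\theta)}(t)(\mu-A_{a(z,\theta)})^{-\tau}=\frac1{\Gamma(\tau)}\int_0^\infty u^{\tau-1}e^{-\mu u}T_{a(z,\theta)}(t+u)\ud u.
\]
By the Dyson--Phillips series, $U$ is norm continuous in $(z,\theta)$ and holomorphic in $z$. Hence $g(z):=z\,\E\,U(z,\theta)$ is holomorphic for $|z|<2$. It satisfies $\|g(z)\|\leq e^{\mu t}$ for $|z|\leq1$, and
\[
g'(0)=T_{a_0}(t)(\mu-A_{a_0})^{-\tau}.
\]

Let $z\in[-1,1]\setminus\{0\}$. The partial sums of $z\eps b_\theta$ are real and smooth, with $C^r$ norm at most $\delta$. Since $\Sigma$ is closed, it follows that $\sigma(A_{a(z,\theta)})\subseteq\Sigma$ for all $\theta$. Theorem \ref{thm:proj}, with $z\eps$ in place of $\eps$, shows that Proposition \ref{prop:expand} applies almost surely with $n=K_\beta$, and that $\E Z\lesssim1/|z|$. By \eqref{eq:expand}, $\|g(z)\|\leq Ch(t)$ on $[-1,1]$, with $C$ independent of $t$.

The set $\Sigma$ contains an eigenvalue of $A_{a_0}$, so $h(t)\gtrsim e^{-\mu t}$. Thus Lemma \ref{lem:two}(a) applies with $H=Ch(t)$ and $\ell\lesssim1+t$, and it gives $\|g'(0)\|\lesssim(1+t)h(t)$.
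\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
Consider the countably many pairs $(w,\Sigma)$ of the following two kinds:
\begin{align*}
w&=1,&\Sigma&=\{\lambda\mid\Real\lambda\leq\omega\},&&\omega\in\mathbb Q;\\
w&=|a_0|,&\Sigma&=\{\lambda\mid\Real\lambda\leq-c\jp{\lambda}^{-\beta}\},&&c,\beta\in\mathbb Q\cap(0,\infty).
\end{align*}
For each pair, the set $\mathcal C$ of $b\in C^\infty(M;\R)$ with $\sigma(A_{a_0+wb})\subseteq\Sigma$ is closed. So its boundary is nowhere dense, and the complement of the union of these boundaries is residual.

Let $b$ lie in this residual set. If $b\in\mathcal C$, then $\mathcal C$ contains all smooth real functions in some $C^r$ ball around $b$. Hence Theorem \ref{thm:robust} applies to the admissible pair $(a_0+wb,w)$.

For the first kind, take any rational $\omega>s(A)$. With $\beta=0$ we get $\|T(t)\|_{\La(X_K,X)}\lesssim(1+t)e^{\omega t}$, and so $\omega_\infty(A)\leq\omega$. For the second kind, take any rational $\beta>\bsp(A)$ and a small rational $c$. By \eqref{eq:calculus}, we get the rate $t^{1-\rho}$ on $X_{\rho\beta+K_\beta}$ for every $\rho>1$. Letting $\rho\to\infty$ gives $\bdec(A)\leq\beta$. Together with \eqref{eq:trivial}, this proves the theorem.
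\end{proof}

\begin{remark}
The proofs of Theorems \ref{thm:main}--\ref{thm:generic} and \ref{thm:robust} use three properties of $\Lambda$: it is self-adjoint and non-negative, it commutes with complex conjugation, and $D(\Lambda)$ embeds continuously in $H^1_0(\Omega)$. The results therefore also hold for clamped plates, and for real symmetric uniformly elliptic operators in divergence form with bounded measurable coefficients.
\end{remark}

\section{Exceptional dampings}\label{sec:example}

The examples in Theorem \ref{thm:example} are inspired by Renardy's equation $u_{tt}=u_{xx}+u_{yy}+e^{iy}u_x$ from \cite{Ren94}. We obtain a similar complex effective potential from real coefficients. Its imaginary part comes from the damping, and its real part from oscillations transverse to the Hopf fibres of $S^3$.

\begin{proof}[Proof of Theorem \ref{thm:example}]
\emph{Step 1: separation of variables.} Let $Y_1,Y_2,Y_3$ be the standard left-invariant orthonormal vector fields on the unit sphere $S^3$. The space $L^2(S^3)$ has an orthonormal basis of functions $e$ with
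\[
-(Y_1^2+Y_2^2+Y_3^2)e=l(l+2)e,\qquad-(Y_1^2+Y_2^2)e=he.
\]
Here $l\in\N_0$ and $h=l(l+2)-j^2$, with $j\in\{-l,-l+2,\ldots,l\}$. Thus $h\geq2l$, and equality occurs for every $l$.

Let $\epsilon>0$ be small, and put $\gamma(y):=1+\epsilon\cos y$ for $y\in\T$. Give $\T\times S^3$ the metric in which $\partial_y,\gamma^{1/2}Y_1,\gamma^{1/2}Y_2,Y_3$ is an orthonormal frame. Its volume density is $\gamma^{-1}$ times the product density, and
\[
\Delta=\gamma\,\partial_y\gamma^{-1}\partial_y+\gamma(Y_1^2+Y_2^2)+Y_3^2.
\]
Let $a:=\frac\epsilon4(\kappa+\sin y)$, where $\kappa=\frac12$ for $a_1$ and $\kappa=1$ for $a_2$. For $\phi=\gamma^{1/2}\psi(y)e$ one has $\|\phi\|_2=\|\psi\|_{L^2(\T)}$. The operator $P(\lambda):=-\Delta+\lambda a+\lambda^2$ acts on $\psi$ as $-\partial_y^2+U-E$, where
\[
U:=W+\epsilon h\cos y+\tfrac\epsilon4\lambda\sin y,\qquad E:=-\lambda^2-\tfrac\epsilon4\kappa\lambda-l(l+2),
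\]
and $W:=\gamma^{1/2}(\gamma^{-1/2})''$. The function $W$ is real on $\R$ and holomorphic on $|\Imag y|<2$, where $|W|+|W'|\leq C\epsilon$. Here and in Step 2, $C$ denotes absolute constants.

\emph{Step 2: the spectral gap.} Let $\lambda\in\sigma(A)$, so that $|\Real\lambda|\leq\epsilon/2$. There is an eigenvector $(f,\phi)$ with $\phi$ of the separated form above and $\|\psi\|_2=1$. Indeed, for $\lambda\neq0$ take a separated solution of $P(\lambda)\phi=0$ and $f=\Lambda\phi/\lambda$, while for $\lambda=0$ the function $\phi$ is constant. We have $-\psi''+U\psi=E\psi$.

Suppose first that $h\geq\max\{\epsilon^{-1/2},|\lambda|/2\}$. Put $\zeta:=\arctan(\lambda/(4h))$, so that $|\zeta|\leq|\lambda|/(2h)\leq1$. As a solution of a linear differential equation, $\psi$ extends to a periodic holomorphic function on $|\Imag y|<2$. So $\psi(\cdot+\zeta)$ is a non-zero periodic solution of the equation with potential
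\[
U(y+\zeta)=W(y+\zeta)+\epsilon h\Big(1+\frac{\lambda^2}{16h^2}\Big)^{1/2}\cos y.
\]
Since $|\Imag\lambda^2|\leq\epsilon|\lambda|$, the imaginary part of this potential is at most $C\epsilon|\lambda|/h\leq C\epsilon^{3/2}|\lambda|$ in modulus for real $y$. Pairing the equation with its solution gives
\[
|\Imag\lambda|\,\big|2\Real\lambda+\tfrac\epsilon4\kappa\big|=|\Imag E|\leq C\epsilon^{3/2}|\lambda|.
\]
Moreover, $|\lambda|(|\lambda|+\epsilon/2)\geq\|\nabla\phi\|_2^2\geq(1-\epsilon)h\geq2$. Hence $|\lambda|\geq1$ and $|\Imag\lambda|\geq|\lambda|/2$. For small $\epsilon$ we conclude that $\Real\lambda\leq-\epsilon/32$.

Suppose next that $h<\max\{\epsilon^{-1/2},|\lambda|/2\}$. The definition of $E$ gives $|\lambda|\leq|E|^{1/2}+l+2$, and $l\leq h/2\leq\epsilon^{-1/2}+|\lambda|/4$. Therefore $|\lambda|\leq C(|E|^{1/2}+\epsilon^{-1/2})$, and
\[
\|U\|_\infty\leq C\epsilon^{1/2}(1+|E|^{1/2}).
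\]
Choose $n\in\N_0$ minimizing $|n^2-E|$. For integers $k\neq\pm n$ we have
\[
|k^2-E|\geq\tfrac12|k^2-n^2|\geq\tfrac12\max\{1,|k|\},
\]
and hence $1+|E|^{1/2}\leq C|k^2-E|$. Let $\psi_0$ be the orthogonal projection of $\psi$ onto the span of $e^{\pm iny}$. Taking Fourier coefficients in the equation gives $\|\psi-\psi_0\|_2\leq C\epsilon^{1/2}$. The function $|\psi_0|^2$ has only even frequencies, so $\int_\T|\psi_0|^2\sin y\ud y=0$. For small $\epsilon$ it follows that
\[
\int_Ma|\phi|^2\geq\tfrac\epsilon4\big(\tfrac12-C\epsilon^{1/2}\big)\geq\tfrac\epsilon{16}.
\]
By \eqref{eq:eigen}, $\Real\lambda\leq-c$ for a constant $c>0$ independent of $\lambda$. Fixing a sufficiently small $\epsilon$, we have proved that $s(A)<0$.

\emph{Step 3: quasimodes.} Put $\omega_*:=\epsilon(1-\kappa)/8\geq0$, so that $a+2\omega_*=\frac\epsilon4(1+\sin y)\geq0$. For non-zero $\lambda\notin\sigma(A)$, the operator $P(\lambda)$ is invertible and
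\[
R(\lambda,A)(0,v)=(\Lambda P(\lambda)^{-1}v,Q(\lambda)v),\qquad Q(\lambda):=\lambda P(\lambda)^{-1}.
\]
Take $h=2l$ and $\lambda=\lambda_l:=\omega_*+i\sqrt{l(l+2)}$, with $l$ large. Then
\[
U-E=W-\omega_*^2+2\epsilon l\cos y+\tfrac\epsilon4\lambda_l(1+\sin y),
\]
which is $O(l^{2/3})$ for $|y+\frac\pi2|\leq l^{-1/3}$. Let $\psi(y):=\chi(l^{1/3}(y+\frac\pi2))$ for a fixed non-zero $\chi\in C_c^\infty(-1,1)$. Then $\|(-\partial_y^2+U-E)\psi\|_2\lesssim l^{2/3}\|\psi\|_2$, and so
\begin{equation}\label{eq:quasi}
\|R(\lambda_l,A)\|\geq\|Q(\lambda_l)\|\gtrsim l^{1/3}.
\end{equation}
For $\kappa=1$ the semigroup is contractive and $\lambda_l\in i\R$. By \cite[Theorem 2.4]{BT}, the bound $\|T(t)A^{-1}\|=O(t^{-\alpha})$ implies $\|R(i\xi,A)\|=O(|\xi|^{1/\alpha})$. Thus \eqref{eq:quasi} forces $\alpha\leq3$, which proves (ii).

\emph{Step 4: exponential growth.} Let $\kappa=\frac12$, so that $\omega_*>0$, and suppose that $\omega_\infty(A)<\omega_*$. Then $\|T(t)R(\mu,A)^n\|\lesssim e^{(\omega_*-2\eta)t}$ for some $n\in\N$ and $\eta>0$. Taking Laplace transforms and using \eqref{eq:residentity}, we get $\|R(\lambda,A)\|\lesssim\jp{\lambda}^n$ for $\Real\lambda\geq\omega_*-\eta$. On the other hand,
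\[
\Imag\jp{P(\lambda)u,u}=\Imag\lambda\int_M(2\Real\lambda+a)|u|^2.
\]
Hence $\|Q(\lambda)\|\leq1/(\Real\lambda-\omega_*)$ when $\Real\lambda>\omega_*$ and $|\lambda|\leq2|\Imag\lambda|$. Lemma \ref{lem:two}(b), applied to $g(z):=\eta Q(\lambda_l+\eta z)$, gives $\|Q(\lambda_l)\|\lesssim\log l$ for large $l$. This contradicts \eqref{eq:quasi}, so $\omega_\infty(A)\geq\omega_*$.

Finally, fix $\omega\in(0,\omega_*)$. If $e^{-\omega t}T(t)x$ were bounded for every $x$ in the Fr\'echet space $\bigcap_nX_n$ of smooth data, the uniform boundedness principle would give $\omega_\infty(A)\leq\omega$. This proves (i).
\end{proof}

\end{document}
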